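\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rx}{\R^N\setminus\{0\}}
\newcommand{\Sph}{S^{N-1}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Four}{\mathscr{F}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\ind}{\langle k\rangle}
\newcommand{\SLt}{\widetilde{\mathit{SL}}(2,\R)}
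\newcommand{\SOt}{\widetilde{\mathit{SO}}}

\title{The $(k,a)$-generalized Schwartz space\\ via expansions at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hikawa introduced the $(k,a)$-generalized Schwartz space $\Sch_{k,a}(\R^N)$, which consists of the smooth vectors of the representation underlying the $(k,a)$-generalized Fourier transform, and computed it when $N=1$ and when $k=0$ and $a$ is rational. We give a short proof of both formulas. They follow from one criterion, valid for all non-negative $k$ and all real $a>0$ for which the representation is defined: a function is a smooth vector exactly when it decreases rapidly at infinity and has an expansion at the origin in powers of $|x|^a$ times $k$-harmonic polynomials, both conditions being understood with all derivatives. We also recover Hikawa's description of the smooth vectors of the minimal representation of $\SOt_0(N+1,2)$.
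\end{abstract}

\tableofcontents

\section{Introduction}

Ben~Sa\"id--Kobayashi--{\O}rsted~\cite{BKO} placed the Euclidean Fourier transform in a family of unitary operators $\Four_{k,a}$, indexed by a Dunkl multiplicity function $k$ and a number $a>0$. These operators do not in general preserve the Schwartz space $\Sch(\R^N)$~\cite{GIT}. Hikawa~\cite{Hikawa} proposed a substitute coming from representation theory and identified it in several cases. The purpose of this paper is to obtain these identifications by a short and elementary argument.

\subsection{Background from representation theory}

Throughout the paper, $k$ is a non-negative multiplicity function of index $\ind$, and $a>0$. We put
\begin{equation}\label{eq:standing}
  \lambda_m=\frac{2m+2\ind+N-2}{a}\quad(m\in\N),
  \qquad\text{and assume that }\lambda_0>-1.
\end{equation}
The assumption is automatic for $N\ge2$. For $N=1$ and $k=0$, it says that $a>1$.

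The operators $\frac ia|x|^a$ and $\frac ia|x|^{2-a}\Delta_k$, where $\Delta_k$ is the Dunkl Laplacian, generate a copy of $\mathfrak{sl}(2,\R)$. It is shown in~\cite{BKO} that this action integrates to a unitary representation $\Omega_{k,a}$ of $\SLt$ on a weighted space $L^2_{k,a}=L^2(\R^N,w_{k,a}(x)\,dx)$. Up to a phase, $\Four_{k,a}$ is the operator by which a Weyl group element acts. Following~\cite{Hikawa}, we call the space of smooth vectors of $\Omega_{k,a}$ the \emph{$(k,a)$-generalized Schwartz space} and denote it by $\Sch_{k,a}(\R^N)$. It is invariant under the whole group, and in particular under $\Four_{k,a}$.

Two values of the parameters carry a larger symmetry. The representation $\Omega_{0,2}$ comes from the Segal--Shale--Weil representation. For $N\ge2$, the representation $\Omega_{0,1}$ comes, after a dilation, from the minimal representation $\Pi_1$ of the conformal group $\SOt_0(N+1,2)$ on $L^2(\R^N,|x|^{-1}dx)$; see Kobayashi--Mano~\cite{KM}. The space of smooth vectors of $\Pi_1$ is denoted by $\Sch_{\mathrm{conf}}(\R^N)$.

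\subsection{Results of the paper}

We give new proofs of the three main theorems of~\cite{Hikawa}, keeping their lettering. The first concerns the line.

\begin{theoremAlph}[Theorem~\ref{thm:line}]\label{A}
For $N=1$,
\[
  \Sch_{k,a}(\R)=\{\,u(|x|^a)+x\,v(|x|^a)\mid u,v\in\Sch(\R_{\ge0})\,\}.
\]
\end{theoremAlph}

The second concerns rational $a$ in any dimension. Hikawa's theorem is the case $k=0$ of the statement below, in which $\Har_k^m$ is the space of homogeneous polynomials of degree $m$ annihilated by $\Delta_k$.

\begin{theoremAlph}[Theorem~\ref{thm:rational}]\label{B}
Let $a=2p/q$ with positive integers $p$ and $q$. Then
\[
  \Sch_{k,a}(\R^N)=\sum_{j=0}^{q-1}|x|^{ja}S_{k,2p}(\R^N),
\]
where $S_{k,2p}(\R^N)$ consists of the functions in $\Sch(\R^N)$ whose Taylor series at the origin lies in $\prod_{m,n\in\N}|x|^{2pn}\Har_k^m$.
\end{theoremAlph}

The third concerns the conformal group.

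\begin{theoremAlph}[Theorem~\ref{thm:conformal}]\label{C}
For $N\ge2$,
\[
  \Sch_{\mathrm{conf}}(\R^N)=\Sch_{0,1}(\R^N)=\Sch(\R^N)+|x|\Sch(\R^N),
\]
and this is also the space of smooth vectors of $\Omega_{0,1}|_{\SOt(2)}$.
\end{theoremAlph}

We deduce all three from a criterion in which the arithmetic of $a$ plays no role. Let $\Ord^s$ be the space of $F\in C^\infty(\Rx)$ such that every derivative $\partial^\gamma F$ is $O(|x|^{s-|\gamma|})$ at the origin and rapidly decreasing at infinity. Let $W$ be the span of the functions $|x|^{na}P(x)e^{-|x|^a/a}$ with $m,n\in\N$ and $P\in\Har_k^m$.

\begin{theoremAlph}[Theorem~\ref{thm:criterion}]\label{D}
For $F\in L^2_{k,a}$, the following conditions are equivalent.
\begin{itemize}
  \item[(a)] $F\in\Sch_{k,a}(\R^N)$.
  \item[(b)] $F\sim\sum_{m,n\in\N}|x|^{na}P_{m,n}(x)$ for some $P_{m,n}\in\Har_k^m$, with remainders in the spaces $\Ord^s$ \textup{(}Definition~\ref{def:expansion}\textup{)}.
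  \item[(c)] $F\in W+\Ord^s$ for every $s\in\R$.
\end{itemize}
\end{theoremAlph}

To our knowledge, $\Sch_{k,a}(\R^N)$ had not been determined for $N\ge2$ and general $k$ or irrational $a$. The proof is shorter than that of~\cite{Hikawa} for three reasons.

\begin{itemize}
  \item The part of a smooth vector made of spherical harmonics of degree at least $s$ lies in $\Ord^s$. Thus only finitely many harmonics matter at each order. This lets us sum the eigenfunction series first and apply the ordinary Borel theorem afterwards. In~\cite{Hikawa}, every eigenfunction is split into $q$ pieces before summing, which calls for a Borel theorem with bounds uniform over a family.
  \item The one estimate for Laguerre functions that we need follows from two classical identities, Taylor's formula and the Cauchy--Schwarz inequality (Proposition~\ref{prop:laguerre}). Its counterpart in~\cite{Hikawa} is derived from Koornwinder's addition formula~\cite{Koornwinder} and Duran's bound~\cite{Duran91}.
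  \item By condition~(c), we only integrate by parts with functions that vanish at the origin. We therefore need neither the descriptions of cores of the infinitesimal generators nor the analysis of boundary terms carried out in~\cite{Hikawa}.
\end{itemize}

Other related work includes that of Gorbachev--Ivanov--Tikhonov~\cite{GIT}, Ivanov~\cite{Ivanov} and Aoyama~\cite{Aoyama}. We discuss it, along with the sources of the ideas used here, in Section~\ref{ssec:previous}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the known facts on which we rely. Theorems~\ref{D}, \ref{A} and~\ref{B} are proved in Section~\ref{sec:schwartz}, and Theorem~\ref{C} in Section~\ref{sec:conformal}. The estimates for the radial and the spherical factors of the eigenfunctions are proved in Appendices~\ref{app:laguerre} and~\ref{app:harmonic}. No result of~\cite{Hikawa} is assumed.

\subsection{Notation and terminology}

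\begin{itemize}
  \item The set $\N$ contains $0$. Functions are complex-valued, and functions on $\R^N$ that agree almost everywhere are identified.
  \item $\Sph$ is the unit sphere in $\R^N$, and $\Pol^m$ is the space of homogeneous polynomials of degree $m$ on $\R^N$.
  \item $\Sch(\R_{\ge0})$ is the Fr\'echet space of smooth functions $u$ on $[0,\infty)$ for which all the seminorms $\sup_t t^b|u^{(j)}(t)|$, $b,j\in\N$, are finite.
  \item \emph{Borel's theorem} is the classical fact that every formal power series in $N$ variables is the Taylor series at $0$ of a function in $C_c^\infty(\R^N)$. It implies that $\Sch(\R_{\ge0})$ consists of the restrictions of the functions in $\Sch(\R)$.
  \item A quantity depending on $m,l\in\N$ has \emph{polynomial growth} if it is $O((1+m+l)^A)$ for some $A$. It is \emph{rapidly decreasing} if it is $O((1+m+l)^{-A})$ for every $A$.
\end{itemize}

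\section{Preliminaries}\label{sec:prelim}

Everything in this section is known.

\subsection{Dunkl theory}\label{ssec:dunkl}

Let $\mathscr R\subseteq\R^N$ be a reduced root system, not necessarily crystallographic or spanning, with positive system $\mathscr R^+$ and reflections $r_\alpha$. The multiplicity function is a reflection-invariant map $\alpha\mapsto k_\alpha\ge0$ on $\mathscr R$. Put
\[
  \ind=\sum_{\alpha\in\mathscr R^+}k_\alpha,\qquad
  w_k(x)=\prod_{\alpha\in\mathscr R^+}|\langle\alpha,x\rangle|^{2k_\alpha},\qquad
  w_{k,a}(x)=|x|^{a-2}w_k(x).
\]
By \eqref{eq:standing}, $w_{k,a}$ is locally integrable. The Dunkl Laplacian~\cite{Dunkl89} is
\[
  \Delta_k=\sum_{j=1}^N T_j^2,\qquad
  T_jF(x)=\partial_jF(x)+\sum_{\alpha\in\mathscr R^+}k_\alpha\alpha_j\frac{F(x)-F(r_\alpha x)}{\langle\alpha,x\rangle}.
\]
Near a non-zero point of $\alpha^\perp$, the quotient is a constant times the mean of $\partial_\alpha F$ over the segment from $x$ to $r_\alpha x$. Hence $\Delta_k$ is a continuous operator on $C^\infty(\Rx)$. It is homogeneous of degree $-2$, and $\Delta_kF(x)$ depends only on the values of $F$ near the sphere of radius $|x|$ about the origin.

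\begin{fact}[{\cite{Dunkl88}, \cite[Section~2]{Roesler}}]\label{fact:dunkl}
Let $\Har_k^m=\Pol^m\cap\ker\Delta_k$.
\begin{itemize}
  \item[(1)] We have $\Pol^m=\bigoplus_{0\le n\le m/2}|x|^{2n}\Har_k^{m-2n}$, and $L^2(\Sph,w_k(\omega)\,d\omega)$ is the Hilbert direct sum of the restrictions of the spaces $\Har_k^m$.
  \item[(2)] $\Delta_k$ is symmetric on $C_c^\infty(\R^N)$ with respect to $w_k(x)\,dx$.
\end{itemize}
\end{fact}

We fix a basis $B_m$ of $\Har_k^m$ that is orthonormal in $L^2(\Sph,w_k(\omega)\,d\omega)$, and put $B=\bigcup_mB_m$. Whenever $Y\in B$ is used as an index, $m$ stands for $\deg Y$. Since $\#B_m\le(m+1)^N$, a rapidly decreasing family indexed by $(Y,l)\in B\times\N$ is summable.

\subsection{The unitary representation \texorpdfstring{$\Omega_{k,a}$}{Omega(k,a)}}

Let $L_l^\lambda$ denote the Laguerre polynomials. For each $m$, the functions
\[
  \varphi_{m,l}(t)=\left(\frac{(2/a)^{\lambda_m+1}\,l!}{\Gamma(\lambda_m+l+1)}\right)^{1/2}L_l^{\lambda_m}(2t/a)\,e^{-t/a}\qquad(l\in\N)
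\]
form an orthonormal basis of $L^2(\R_{>0},t^{\lambda_m}dt)$ \cite[(5.1.1), Theorem~5.7.1]{Szego}. Using polar coordinates with $t=|x|^a$, we see that the functions
\[
  \Phi_{Y,l}(x)=\sqrt a\,Y(x)\,\varphi_{m,l}(|x|^a)\qquad(Y\in B,\ l\in\N)
\]
form an orthonormal basis of $L^2_{k,a}$. Their linear span is $W$. We put
\[
  D=\frac1a\bigl(|x|^a-|x|^{2-a}\Delta_k\bigr),\qquad \nu_{m,l}=\lambda_m+2l+1.
\]
By \eqref{eq:standing}, $\nu_{m,l}/(1+m+l)$ lies between two positive constants.

\begin{fact}[{\cite[Theorems~3.21, 3.28, 3.30, 3.31]{BKO}}]\label{fact:bko}
The functions $\Phi_{Y,l}$ are smooth vectors of $\Omega_{k,a}$. There is a basis $\mathbf k,\mathbf n^+,\mathbf n^-$ of $\mathfrak{sl}(2,\mathbb C)$, with $i\mathbf k$ spanning the Lie algebra of $\SOt(2)$, such that
\begin{align*}
  d\Omega_{k,a}(\mathbf k)\Phi_{Y,l}&=D\Phi_{Y,l}=\nu_{m,l}\Phi_{Y,l},\\
  d\Omega_{k,a}(\mathbf n^+)\Phi_{Y,l}&=i\sqrt{(l+1)(\lambda_m+l+1)}\,\Phi_{Y,l+1},\\
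  d\Omega_{k,a}(\mathbf n^-)\Phi_{Y,l}&=i\sqrt{l(\lambda_m+l)}\,\Phi_{Y,l-1},
\end{align*}
where $\Phi_{Y,-1}=0$.
\end{fact}

Finally, the smooth vectors of a unitary representation $\pi$ of a Lie group with Lie algebra $\mathfrak g$ form a Fr\'echet space for the seminorms $v\mapsto\|d\pi(Z)v\|$, $Z\in U(\mathfrak g_{\mathbb C})$ \cite[Section~1.6]{Wallach}.

\section{The \texorpdfstring{$(k,a)$}{(k,a)}-generalized Schwartz space}\label{sec:schwartz}

\subsection{Description in terms of coefficients}

Our starting point is the same as in~\cite{Hikawa}. We include the short proof.

\begin{proposition}\label{prop:coefficients}
For $F\in L^2_{k,a}$, the following conditions are equivalent.
\begin{itemize}
  \item[(a)] $F\in\Sch_{k,a}(\R^N)$.
  \item[(b)] $F$ is a smooth vector of $\Omega_{k,a}|_{\SOt(2)}$.
  \item[(c)] The coefficients $\langle F,\Phi_{Y,l}\rangle$ are rapidly decreasing.
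\end{itemize}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Under (b), $F$ is in the domain of every power of the self-adjoint generator $d\Omega_{k,a}(\mathbf k)$. Then $\nu_{m,l}^n|\langle F,\Phi_{Y,l}\rangle|\le\|d\Omega_{k,a}(\mathbf k)^nF\|$ for all $n$, which gives (c). By Fact~\ref{fact:bko}, $\|d\Omega_{k,a}(Z)\Phi_{Y,l}\|$ has polynomial growth for each $Z\in U(\mathfrak{sl}(2,\mathbb C))$. So under (c), the series $\sum\langle F,\Phi_{Y,l}\rangle\Phi_{Y,l}$ converges in the Fr\'echet space of smooth vectors, which gives (a).
\end{proof}

\subsection{Expansions at the origin}

For $F\in C^\infty(\Rx)$, $\sigma\in\R$ and $\gamma\in\N^N$, put
\[
  \|F\|_{\sigma,\gamma}=\sup_{x\ne0}|x|^{|\gamma|-\sigma}|\partial^\gamma F(x)|.
\]
Then $\Ord^s$ is the space of those $F$ for which $\|F\|_{\sigma,\gamma}<\infty$ for all $\sigma\le s$ and all $\gamma$, and it is complete for these seminorms. The spaces $\Ord^s$ decrease as $s$ increases, and $\Ord^0\subseteq L^2_{k,a}$. Multiplication by $|x|^b$, $b\in\R$, maps $\Ord^s$ continuously to $\Ord^{s+b}$. The intersection $\bigcap_s\Ord^s$ consists of the functions in $\Sch(\R^N)$ whose Taylor series at the origin vanishes.

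We fix a compactly supported smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$.

\begin{definition}\label{def:expansion}
Let $P_{m,n}\in\Har_k^m$ for $m,n\in\N$. We write $F\sim\sum_{m,n}|x|^{na}P_{m,n}(x)$ if
\[
  F(x)-\chi(|x|^a)\sum_{m+na<s}|x|^{na}P_{m,n}(x)\in\Ord^s\qquad\text{for every }s\in\R.
\]
\end{definition}

Each of these sums is finite, and expansions can be added. Note that the definition includes rapid decrease of all derivatives at infinity.

\begin{lemma}\label{lem:product}
Let $P\in\Har_k^m$, $u\in\Sch(\R_{\ge0})$ and $F(x)=P(x)u(|x|^a)$.
\begin{itemize}
  \item[(1)] With a constant $C$ depending only on $\gamma$, $a$ and $N$, we have
  \[
    \|F\|_{\sigma,\gamma}\le C\Bigl(\max_{\delta\le\gamma}\sup_{\Sph}|\partial^\delta P|\Bigr)
    \Bigl(\max_{j\le|\gamma|}\sup_{t>0}t^{\,j+(m-\sigma)/a}|u^{(j)}(t)|\Bigr).
  \]
  \item[(2)] We have $F\sim\sum_n\frac{u^{(n)}(0)}{n!}|x|^{na}P(x)$, and $F\in W+\Ord^s$ for every $s$.
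\end{itemize}
\end{lemma}

\begin{proof}
(1) By the Leibniz and chain rules,
\[
  \partial^\gamma F(x)=\sum_{\delta\le\gamma}\sum_{j\le|\gamma|}g_{\delta,j}(x)\,\partial^\delta P(x)\,u^{(j)}(|x|^a),
\]
where $g_{\delta,j}\in C^\infty(\Rx)$ is homogeneous of degree $ja-|\gamma|+|\delta|$ and does not depend on $P$ or $u$. The claim follows because $|x|^{|\gamma|-\sigma}g_{\delta,j}\,\partial^\delta P$ is homogeneous of degree $ja+m-\sigma$.

(2) Given $s$, let $n\in\N$ be minimal with $m+na\ge s$. If $v\in\Sch(\R_{\ge0})$ is $O(t^n)$ as $t\to0$, then so is $t^jv^{(j)}(t)$ for each $j$, and (1) gives $P(x)v(|x|^a)\in\Ord^s$. Write $[u]_n$ for the sum of the terms of degree less than $n$ in the Taylor series of $u$. The choices
\[
  v=u-\chi\,[u]_n\qquad\text{and}\qquad v=u-e^{-t/a}\,[e^{t/a}u]_n
\]
give the two assertions.
\end{proof}

\subsection{Determination of \texorpdfstring{$\Sch_{k,a}(\R^N)$}{S(k,a)} for general parameters}

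\begin{theorem}\label{thm:criterion}
Assume \eqref{eq:standing}. For $F\in L^2_{k,a}$, the following conditions are equivalent.
\begin{itemize}
  \item[(a)] $F\in\Sch_{k,a}(\R^N)$.
  \item[(b)] $F\sim\sum_{m,n}|x|^{na}P_{m,n}(x)$ for some $P_{m,n}\in\Har_k^m$.
  \item[(c)] $F\in W+\Ord^s$ for every $s\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
By Proposition~\ref{prop:coefficients}, $F=\sum c_{Y,l}\Phi_{Y,l}$ with $c_{Y,l}$ rapidly decreasing. Proposition~\ref{prop:laguerre} says that, for fixed $\sigma\in\R$ and $j\in\N$,
\begin{equation}\label{eq:key}
  \sup_{t>0}t^{(m-\sigma)/a}|\varphi_{m,l}^{(j)}(t)|
  \quad\text{has polynomial growth in the range }m\ge\sigma,\ l\in\N.
\end{equation}
We use this twice. First fix $Y$ and take $\sigma=m-ba$ with $b\in\N$. It follows that the series
\[
  u_Y=\sqrt a\sum_{l\in\N}c_{Y,l}\,\varphi_{m,l}
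\]
converges in $\Sch(\R_{\ge0})$. Next insert \eqref{eq:key}, with $\sigma-ja$ in place of $\sigma$, into Lemma~\ref{lem:product}~(1). Since $\sup_{\Sph}|\partial^\delta Y|$ has polynomial growth (Proposition~\ref{prop:harmonic}), so does $\|\Phi_{Y,l}\|_{\sigma,\gamma}$ in the range $m\ge\sigma$. Hence $\sum_{\deg Y\ge s}\sum_lc_{Y,l}\Phi_{Y,l}$ converges in $\Ord^s$. As pointwise limits and $L^2$ limits agree almost everywhere, we obtain
\begin{equation}\label{eq:split}
  F(x)-\sum_{\deg Y<s}Y(x)\,u_Y(|x|^a)\in\Ord^s\qquad\text{for every }s.
\end{equation}
The sum in \eqref{eq:split} is finite. Applying Lemma~\ref{lem:product}~(2) to each term gives (b) with $P_{m,n}=\sum_{Y\in B_m}u_Y^{(n)}(0)\,Y/n!$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
Each function $\chi(|x|^a)|x|^{na}P_{m,n}(x)$ lies in $W+\Ord^s$ by Lemma~\ref{lem:product}~(2).
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
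A set of functions $R$ is bounded in $\Ord^s$ if and only if, for each $\sigma\le s$, the functions $\rho^{-\sigma}R(\rho x)$ with $\rho>0$ form a bounded set in $C^\infty(\Rx)$. Since $\Delta_k$ is continuous on the latter space and homogeneous of degree $-2$, it sends bounded subsets of $\Ord^s$ to bounded subsets of $\Ord^{s-2}$. So $D$ sends them to bounded subsets of $\Ord^{s-a}$. We claim that
\begin{equation}\label{eq:symmetry}
  \langle DR,\Phi_{Y,l}\rangle=\nu_{m,l}\langle R,\Phi_{Y,l}\rangle\qquad(R\in\Ord^a).
\end{equation}
If $R\in C_c^\infty(\Rx)$, this follows from Fact~\ref{fact:dunkl}~(2), because $|x|^{2-a}w_{k,a}=w_k$ and we may cut off $\Phi_{Y,l}$ outside a large annulus. In general, put
\[
  R_\epsilon(x)=\bigl(\chi(\epsilon|x|^a)-\chi(|x|^a/\epsilon)\bigr)R(x)\in C_c^\infty(\Rx).
\]
The seminorms $\|\cdot\|_{0,\gamma}$ of the two cutoffs do not depend on $\epsilon$, so the functions $R_\epsilon$ are bounded in $\Ord^a$. Thus $R_\epsilon$ and $DR_\epsilon$ are uniformly bounded. On any given annulus they equal $R$ and $DR$ for small $\epsilon$. Since $\Phi_{Y,l}w_{k,a}$ is integrable, dominated convergence gives \eqref{eq:symmetry}.

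Now let $n\in\N$ and write $F=F_0+R$ with $F_0\in W$ and $R\in\Ord^{na}$. Then $D^nR\in\Ord^0\subseteq L^2_{k,a}$. For all but finitely many $(Y,l)$, applying \eqref{eq:symmetry} $n$ times gives
\[
  |\langle F,\Phi_{Y,l}\rangle|=|\langle R,\Phi_{Y,l}\rangle|\le\nu_{m,l}^{-n}\|D^nR\|.
\]
So (a) holds by Proposition~\ref{prop:coefficients}.
\end{proof}

\subsection{The case \texorpdfstring{$N=1$}{N=1}}

\begin{theorem}\label{thm:line}
Let $N=1$ and assume \eqref{eq:standing}. Then
\[
  \Sch_{k,a}(\R)=\{\,u(|x|^a)+x\,v(|x|^a)\mid u,v\in\Sch(\R_{\ge0})\,\}.
\]
\end{theorem}

\begin{proof}
Here $B$ consists of a multiple of $1$ and a multiple of $x$. For a smooth vector, the remainder in \eqref{eq:split} with $s=2$ is therefore an empty sum, which gives one inclusion. The other follows from Lemma~\ref{lem:product}~(2) and Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{The case of rational \texorpdfstring{$a$}{a}}

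\begin{theorem}\label{thm:rational}
Let $a=2p/q$ with positive integers $p$ and $q$, and assume \eqref{eq:standing}. Then
\[
  \Sch_{k,a}(\R^N)=\sum_{j=0}^{q-1}|x|^{ja}S_{k,2p}(\R^N).
\]
\end{theorem}

\begin{example}\label{ex:p1}
By Fact~\ref{fact:dunkl}~(1), $S_{k,2}(\R^N)=\Sch(\R^N)$. So the case $p=1$ reads
\[
  \Sch_{k,2/q}(\R^N)=\sum_{j=0}^{q-1}|x|^{2j/q}\Sch(\R^N),
\]
and the right-hand side does not depend on $k$.
\end{example}

\begin{proof}[Proof that $\sum_j|x|^{ja}S_{k,2p}(\R^N)\subseteq\Sch_{k,a}(\R^N)$]
Let $G\in S_{k,2p}(\R^N)$ have Taylor series $\sum_{m,n}|x|^{2pn}Q_{m,n}(x)$ with $Q_{m,n}\in\Har_k^m$. By Taylor's theorem,
\[
  G(x)-\chi(|x|^a)\sum_{m+2pn<s-ja}|x|^{2pn}Q_{m,n}(x)\in\Ord^{s-ja}
\]
for every $s$. Multiplying by $|x|^{ja}$ and using $2p=qa$, we get
\begin{equation}\label{eq:taylor}
  |x|^{ja}G(x)\sim\sum_{m,n}|x|^{(qn+j)a}Q_{m,n}(x).
\end{equation}
Hence $|x|^{ja}G\in\Sch_{k,a}(\R^N)$ by Theorem~\ref{thm:criterion}.
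\end{proof}

\begin{proof}[Proof that $\Sch_{k,a}(\R^N)\subseteq\sum_j|x|^{ja}S_{k,2p}(\R^N)$]
Let $F$ be a smooth vector, with expansion $F\sim\sum_{m,n}|x|^{na}P_{m,n}(x)$. For $0\le j<q$, Borel's theorem provides $G_j\in C_c^\infty(\R^N)$ with Taylor series $\sum_{m,n}|x|^{2pn}P_{m,qn+j}(x)$. Then $G_j\in S_{k,2p}(\R^N)$, and \eqref{eq:taylor} shows that
\[
  F-\sum_{j=0}^{q-1}|x|^{ja}G_j\in\bigcap_{s\in\R}\Ord^s\subseteq S_{k,2p}(\R^N).\qedhere
\]
\end{proof}

\subsection{Connection with previous work}\label{ssec:previous}

\begin{remark}
Besides the statements of Theorems~\ref{A} and~\ref{C} and of Theorem~\ref{B} for $k=0$, we owe to~\cite{Hikawa} Proposition~\ref{prop:coefficients}, the plan of bounding the radial and spherical factors of the eigenfunctions separately, and the use of Borel's theorem to separate exponents modulo $q$. Estimate~\eqref{eq:key} is essentially what is called the condition ($a$-PG) for Laguerre functions there. Only its proof is new.

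Writing a function as finitely many asymptotic terms plus a remainder in a weighted space is standard in analysis near conical points; see Kondrat'ev~\cite{Kondratev} and Lesch~\cite{Lesch}. We have borrowed this point of view, but use no theorem from that theory.
\end{remark}

\begin{remark}
For one fixed Laguerre parameter, the description of $\Sch(\R_{\ge0})$ by rapidly decreasing coefficients goes back to Guillemot-Teissier~\cite{GT} and Duran~\cite{Duran90}. For $N\ge2$ the parameter $\lambda_m$ is unbounded, and one needs the uniformity in $m$ expressed by \eqref{eq:key}. Aoyama~\cite[Proposition~2.3.1]{Aoyama} treats a different deformation of $\Omega_{0,2}$, in which all lowest weights are shifted by the same constant, and identifies its smooth vectors with $\Sch(\R^N)$ by a connection formula for Laguerre polynomials.
\end{remark}

\begin{remark}
The space in Theorem~\ref{thm:line} appears, in an equivalent form, in Ivanov~\cite{Ivanov}, where it is shown to be invariant under $\Four_{k,a}$. Gorbachev--Ivanov--Tikhonov~\cite[Propositions~5.2 and~5.5]{GIT} showed that $\Four_{k,a}$ can send all of $\Sch(\R^N)$ to rapidly decreasing functions only if $2/a$ is an integer. They proved the converse for $N=1$, and Hikawa~\cite{Hikawa} deduced it for $k=0$ from Theorem~\ref{B}. The same deduction now applies to all $N$ and $k$: the space in Example~\ref{ex:p1} contains $\Sch(\R^N)$, is invariant under $\Four_{k,2/q}$, and consists of rapidly decreasing functions.
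\end{remark}

\section{Smooth vectors of the minimal representation of the conformal group}\label{sec:conformal}

In this section, $N\ge2$ and $(k,a)=(0,1)$.

\subsection{The \texorpdfstring{$K$}{K}-types of the \texorpdfstring{$L^2$}{L2}-model}

The group $\SOt_0(N+1,2)$ is the double cover of $\mathit{SO}_0(N+1,2)$ whose maximal compact subgroup $K$ is the product of $\mathit{SO}(N+1)$ and the double cover of $\mathit{SO}(2)$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the corresponding Cartan decomposition.

\begin{fact}[{\cite[Sections~2.3 and~3.2]{KM}}]\label{fact:km}
The representation $\Pi_1$ on $L^2(\R^N,|x|^{-1}dx)$ is unitary and irreducible. Its space of $K$-finite vectors is $\bigoplus_{j\in\N}V_j$, where $V_j$ is spanned by the functions
\[
  Y(x)\,L_l^{2m+N-2}(4|x|)\,e^{-2|x|}\qquad(Y\in B_m,\ m+l=j).
\]
As a $K$-module, $V_j$ is the tensor product of the space of harmonic polynomials of degree $j$ on $\R^{N+1}$ and the character $e^{i(j+\frac{N-1}2)\theta}$.
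\end{fact}

The displayed functions are non-zero multiples of $\Phi_{Y,l}(2x)$. As for any irreducible unitary representation of a connected semisimple group with finite center, the $K$-finite vectors are smooth and the Casimir element acts on them by a scalar \cite[Chapter~3]{Wallach}.

\subsection{Determination of \texorpdfstring{$\Sch_{\mathrm{conf}}(\R^N)$}{the smooth vectors}}

\begin{theorem}\label{thm:conformal}
For $N\ge2$, we have
\[
  \Sch_{\mathrm{conf}}(\R^N)=\Sch_{0,1}(\R^N)=\Sch(\R^N)+|x|\Sch(\R^N),
\]
and this is also the space of smooth vectors of $\Omega_{0,1}|_{\SOt(2)}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coefficients} and Example~\ref{ex:p1}, only the first equality remains. Write $F=\sum_jF_j$ with $F_j\in V_j$. We claim that $F$ is smooth for $\Pi_1$ if and only if $\|F_j\|$ is rapidly decreasing in $j$. Necessity follows by applying powers of the generator of $\mathfrak{so}(2)$.

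For sufficiency, take bases $(X_\mu)$ of $\mathfrak k$ and $(X'_\mu)$ of $\mathfrak p$ that are orthonormal for the norm $(\frac12\operatorname{tr}(X\,{}^t\!X))^{1/2}$. Let $\kappa$ be the scalar by which the Casimir element $\sum(X'_\mu)^2-\sum X_\mu^2$ acts. For a unit vector $v\in V_j$, skew-symmetry and Fact~\ref{fact:km} give
\[
  \kappa+\sum_\mu\|d\Pi_1(X'_\mu)v\|^2=\sum_\mu\|d\Pi_1(X_\mu)v\|^2=j(j+N-1)+\Bigl(j+\frac{N-1}2\Bigr)^2.
\]
So, for each $X\in\mathfrak g$, the restriction of $d\Pi_1(X)$ to $V_j$ has norm $O(1+j)$. Its image lies in $V_{j-1}+V_j+V_{j+1}$, where $V_{-1}=0$, because the weights of $\mathit{SO}(2)$ on $\mathfrak g_{\mathbb C}$ are $0$ and $\pm1$. By iteration, the restriction of $d\Pi_1(Z)$ to $V_j$ has norm $O((1+j)^n)$ if $Z\in U(\mathfrak g_{\mathbb C})$ has degree $n$. Hence $\sum F_j$ converges in the space of smooth vectors whenever $\|F_j\|$ is rapidly decreasing. This proves the claim.

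Dilation by $2$ is a multiple of a unitary operator, and $V_j$ is spanned by polynomially many functions $\Phi_{Y,l}(2x)$, namely those with $m+l=j$. The claim and Proposition~\ref{prop:coefficients} thus show that $\Sch_{\mathrm{conf}}(\R^N)=\{F(2x)\mid F\in\Sch_{0,1}(\R^N)\}$. Since $\Sch(\R^N)+|x|\Sch(\R^N)$ is invariant under dilations, the theorem follows.
\end{proof}

\begin{remark}
Controlling all of $\mathfrak g$ by a sum of squares is an idea of Nelson~\cite{Nelson}. That one suitable one-parameter subgroup detects smoothness is a general property of semibounded representations; see Neeb--Salmasian--Zellner~\cite[Section~3.2]{NSZ}.
\end{remark}

\appendix

\section{An estimate for Laguerre functions}\label{app:laguerre}

We use two classical identities.

\begin{fact}[{\cite[(5.1.10), (5.1.13), (5.1.14)]{Szego}}]\label{fact:laguerre}
For $\lambda>-1$ and $l\in\N$, with $L_{-1}^\lambda=0$,
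\[
  tL_l^\lambda=-(l+1)L_{l+1}^\lambda+(\lambda+2l+1)L_l^\lambda-(\lambda+l)L_{l-1}^\lambda,
  \qquad
  \frac{d}{dt}L_l^\lambda=-\sum_{i=0}^{l-1}L_i^\lambda.
\]
\end{fact}

Let $\|\cdot\|_m$ denote the norm of $L^2(\R_{>0},t^{\lambda_m}dt)$.

\begin{lemma}\label{lem:l2}
For fixed $b,n\in\N$, the quantity $\|(1+t)^b\varphi_{m,l}^{(n)}\|_m$ has polynomial growth.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_m$, $\varphi_l=\varphi_{m,l}$ and $h_l=\Gamma(\lambda+l+1)/l!$. After normalization, Fact~\ref{fact:laguerre} becomes
\begin{align*}
  \frac{2t}a\varphi_l&=-\sqrt{(l+1)(\lambda+l+1)}\,\varphi_{l+1}+(\lambda+2l+1)\varphi_l-\sqrt{l(\lambda+l)}\,\varphi_{l-1},\\
  \frac a2\varphi_l'&=-\frac12\varphi_l-\sum_{i=0}^{l-1}\sqrt{h_i/h_l}\,\varphi_i.
\end{align*}
Here $h_i/h_l=\prod_{r=i+1}^l r/(\lambda+r)$. The factor with $r=1$ is at most $1/(1+\lambda_0)$, and each other factor is at most $r/(r-1)$. So $h_i/h_l\le l\max\{1,1/(1+\lambda_0)\}$. Thus each of the operators $1+t$ and $d/dt$ sends $\varphi_l$ to a combination of the unit vectors $\varphi_0,\dots,\varphi_{l+1}$ whose coefficients have absolute values summing to at most $C(1+m+l)^2$, with $C$ independent of $m$ and $l$. Applying this $n+b$ times proves the lemma.
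\end{proof}

\begin{proposition}\label{prop:laguerre}
For $\sigma\in\R$ and $j\in\N$, there is $C>0$ such that
\[
  \sup_{t>0}t^{(m-\sigma)/a}|\varphi_{m,l}^{(j)}(t)|\le C(1+m+l)^C
\]
for all $m,l\in\N$ with $m\ge\sigma$.
\end{proposition}

\begin{proof}
We have $(m-\sigma)/a=\lambda_m/2+\tau$, where $\tau=-\lambda_0/2-\sigma/a$ does not depend on $m$. Choose positive integers $n$ and $b$ with $1\le\tau+n\le b$. For $u\in\Sch(\R_{\ge0})$, repeated integration by parts gives Taylor's formula at infinity,
\[
  u(t)=\frac{(-1)^n}{(n-1)!}\int_t^\infty(y-t)^{n-1}u^{(n)}(y)\,dy.
\]
In this integral, $y-t\le y$, and $t^{(m-\sigma)/a}\le y^{(m-\sigma)/a}$ because $m\ge\sigma$. Therefore
\[
  t^{(m-\sigma)/a}|u(t)|
  \le\int_0^\infty y^{\tau+n-1}|u^{(n)}(y)|\,y^{\lambda_m/2}\,dy
  \le\|(1+y)^bu^{(n)}\|_m.
\]
The last step uses $y^{\tau+n-1}\le(1+y)^{b-1}$, the Cauchy--Schwarz inequality and $\int_0^\infty(1+y)^{-2}dy=1$. Now take $u=\varphi_{m,l}^{(j)}$ and apply Lemma~\ref{lem:l2}.
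\end{proof}

\section{An estimate for \texorpdfstring{$k$}{k}-harmonic polynomials}\label{app:harmonic}

The following is the usual derivation of a Nikol'skii-type inequality from Bernstein's inequality. The latter states that $\sup|f'|\le m\sup|f|$ for a trigonometric polynomial $f$ of degree at most $m$ \cite[Chapter~X]{Zygmund}.

\begin{proposition}\label{prop:harmonic}
For $\delta\in\N^N$, there is $C>0$ such that $\sup_{\Sph}|\partial^\delta Y|\le C(1+m)^C$ for all $m\in\N$ and $Y\in B_m$.
\end{proposition}

\begin{proof}
Since $B$ is finite for $N=1$, we may assume that $N\ge2$ and $m\ge1$. Let $P\in\Pol^m$ and $M=\max_{\Sph}|P|$. On a great circle, $P$ is a trigonometric polynomial of degree at most $m$. So its derivative along any unit tangent vector of $\Sph$ is bounded by $mM$. Its radial derivative on $\Sph$ is $mP$. Hence $|\partial_jP|\le2mM$ on $\Sph$, and by iteration
\[
  \sup_{\Sph}|\partial^\delta P|\le(2m)^{|\delta|}M.
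\]

The tangential bound also shows that $|P|\ge M/2$ on a cap of geodesic radius $\epsilon=1/(2m)$. The area of the cap is comparable to $\epsilon^{N-1}$, and its points within distance $\eta\epsilon$ of a given hyperplane $\alpha^\perp$ have area $O(\eta\epsilon^{N-1})$. For a small $\eta>0$ depending only on $N$ and $\mathscr R$, at least half of the cap therefore has distance at least $\eta\epsilon$ from all these hyperplanes. On that part, $w_k$ is at least a constant times $\epsilon^{2\ind}$. Consequently
\[
  \int_{\Sph}|P(\omega)|^2w_k(\omega)\,d\omega\ge c\,M^2m^{-(N-1+2\ind)}
\]
with $c>0$ independent of $P$ and $m$. For $P=Y$ the left-hand side equals $1$, and the proposition follows.
\end{proof}

\end{document}
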